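\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\De{\Delta}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\diag{\text{\rm{diag}}}
\newcommand{\rFs}[5]{\,_{#1}F_{#2} \left( \genfrac{.}{.}{0pt}{}{#3}{#4};#5 \right)}

\title[Entries of matrix valued Hermite polynomials]{The entries of matrix valued Hermite polynomials and Hahn orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the formula of Ismail, Koelink and Rom\'an expressing
the entries of the matrix valued Hermite type polynomials in terms of scalar Hermite
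and dual Hahn polynomials. It uses the generating function of the Hermite
polynomials and the orthogonality of the Hermite and Hahn polynomials.
No matrix differential operators, Pearson equations or shift operators are needed.
The main tool is the basis $H_m(x-E)$, with $E$ the nilpotent shift matrix, and the
expansion of the matrix valued polynomials in this basis is obtained as a by-product.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

The general theory of matrix valued orthogonal polynomials goes back to M.G.~Krein,
see \cite{DamaPS} for a survey. Few families of arbitrary size $N$ have
entries that are known in closed form. One of these is the Gegenbauer type family of
Koelink, de los R\'\i os and Rom\'an \cite{KoeldlRR}. Another is the Hermite type family of
Ismail, Koelink and Rom\'an \cite{IKR}, whose weight is related to the weights
$e^{-x^2}e^{xA}e^{xA^\ast}$ of Dur\'an and Gr\"unbaum \cite{DuraG}.
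The main result on this family, \cite[Thm.~3.13]{IKR}, writes each entry of the
monic polynomial $P_n$ as a single sum, whose terms involve two Hermite polynomials and a
terminating ${}_3F_2$-series.

In \cite{IKR} the weight is defined by its $LDU$-decomposition, and the formula is reached in
several stages. A symmetric second-order matrix differential operator shows
that $(P_nL)_{r,s}$ is a constant multiple of $H_{n+r-s}$. Two Pearson equations for a
sequence of weights lead to shift operators, and hence to a second differential operator.
After conjugation by $L$, this operator gives a recurrence in $s$ for the constants, which is matched with
the dual Hahn recurrence. Finally, a recurrence in the degree and the parameter
determines the initial value.
Differential operators are also the basic tool in related work. See Cafasso and de la Iglesia
\cite{CafaI} for integral representations, Dea\~no, Eijsvoogel and Rom\'an \cite{DeanER} for
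Hermite type weights with general parameters, and Gallo and Rom\'an \cite{GallR} for dual Hahn
polynomials in the Laguerre case. We know of no earlier proof of \cite[Thm.~3.13]{IKR} that
avoids such operators.

The purpose of this paper is to replace all these stages by one observation.
The matrix $L$ is the Hermite generating function evaluated at the shift matrix $E$, so that
$H_m(x-E)L(x)$ is the $m$-th derivative of the generating function evaluated at $E$, see
Lemma \ref{lem:key}. Consequently, row $t$ of $H_m(x-E)$ is orthogonal to row $r$ of $H_n(x-E)$
unless $m+t=n+r$. It remains to orthogonalize sets of at most $N$ rows, and on each of these sets
the inner product is given by a Hahn weight. This proves the formula, including its normalization,
see Theorem \ref{thm:main}. The argument involves a single weight, and it requires
only one of the two conditions imposed on the parameters in \cite{IKR}.

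Two earlier observations are close to this approach. In \cite[Rmk.~3.14]{IKR} it is noted,
once the formula has been established, that its orthogonality relations amount to those of the Hermite and
Hahn polynomials. This does not yet prove the formula, since its individual terms can have degree
larger than $n$. The cancellation of the higher powers is deduced there from the theorem, whereas
here it is built into the basis. Secondly, Bono Parisi \cite[Thm.~3.1]{Bono} verifies explicit matrix
valued orthogonal polynomials by checking the degree and reducing to scalar
orthogonality. His weights have a factor $I+xA$ with $A^2=0$ in place of $L$, which has
degree $N-1$.

The classical facts on scalar polynomials that we use are collected in Section \ref{sec:prelim}, and
the theorem is proved in Section \ref{sec:main}. No result of \cite{IKR} is assumed.
In Section \ref{sec:expansion}, which is not needed for the theorem, we evaluate the coefficients of
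$P_n$ in the basis $H_m(x-E)$.


\section{Preliminaries}\label{sec:prelim}

We fix $N\geq 1$, and we write $\N=\{0,1,2,\cdots\}$, $a\wedge b=\min(a,b)$, $a\vee b=\max(a,b)$ and
$(a)_k=a(a+1)\cdots(a+k-1)$. The standard basis of row vectors in $\C^N$ is $e_1,\cdots,e_N$.
We refer to \cite{DamaPS} for Section \ref{ssec:MVOP} and to \cite{KoekLS} for
Section \ref{ssec:scalar}.

\subsection{Matrix valued orthogonal polynomials}\label{ssec:MVOP}

Let $W$ be a continuous, positive definite $N\times N$-matrix valued function on $\R$ having
finite moments. For row vector valued polynomials $p$ and $u$ we have the inner product
\[
\langle p,u\rangle=\int_\R p(x)W(x)u(x)^\ast\,dx .
\]
The monic orthogonal polynomial $P_n$ for $W$ can be described row by row. Its $r$-th row has the
form $x^ne_r+\text{l.o.t.}$, and it is orthogonal to all row vector valued polynomials of degree
less than $n$. These two properties determine the row, since the difference of two solutions is
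orthogonal to itself.

\subsection{Hermite and Hahn polynomials}\label{ssec:scalar}

The Hermite polynomials $H_k(x)=2^kx^k+\text{l.o.t.}$ satisfy
\begin{equation}\label{eq:Hermite}
\sum_{k=0}^\infty H_k(x)\frac{z^k}{k!}=e^{2xz-z^2},\qquad
\int_\R H_j(x)H_k(x)e^{-x^2}\,dx=\de_{j,k}\sqrt{\pi}\,2^kk!,
\end{equation}
see \cite[\S 9.15]{KoekLS}. Replacing $z$ by $z+y$ multiplies the generating function by
$e^{2(x-z)y-y^2}$. Comparing coefficients of $y^m$ gives the well-known identity,
see e.g. \cite[Ch.~11]{Rain},
\begin{equation}\label{eq:shiftedgf}
H_m(x-z)\,e^{2xz-z^2}=\sum_{k=0}^\infty H_{m+k}(x)\frac{z^k}{k!}.
\end{equation}

Let $1\leq r\leq N$, $\ga>-1$ and $\be\in\R$. The Hahn polynomial of degree $N-r$ on $\{1,\cdots,N\}$ is
\[
q_\be(s)=Q_{N-r}(s-1;\ga,\be,N-1)
=\sum_{k=0}^{N-r}\frac{(1-s)_k\,(r-N)_k\,(N-r+\ga+\be+1)_k}{k!\,(1-N)_k\,(1+\ga)_k}.
\]
For $\be>-1$ the orthogonality relations \cite[(9.5.2)]{KoekLS} state that
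\begin{equation}\label{eq:Hahn}
\sum_{s=1}^N\frac{(\ga+1)_{s-1}}{(s-1)!}\,\frac{(\be+1)_{N-s}}{(N-s)!}\,q_\be(s)f(s)=0
\end{equation}
for every polynomial $f$ of degree less than $N-r$. The left hand side is a polynomial in $\be$,
so \eqref{eq:Hahn} holds for all $\be$.

We use the polynomials $f_t(s)=(t-s+1)_{N-t}$, $1\leq t\leq N$, as a basis. The leading term
of $f_t$ is $(-s)^{N-t}$, and at the integers
\begin{equation}\label{eq:ft}
\frac{f_t(s)}{(N-s)!}=\begin{cases}1/(t-s)!, & 1\leq s\leq t,\\ 0, & t<s\leq N.\end{cases}
\end{equation}

\begin{lem}\label{lem:Hahn}
Let $n\in\N$, $\ell=n+r$ and $q=q_{\ell-N}$. Then $q(s)=0$ for the integers $\ell<s\leq N$, and
\begin{equation}\label{eq:Hahnsum}
\sum_{s=1}^t\frac{(\ga+1)_{s-1}}{(s-1)!}\,\frac{(\ell-s)!}{(t-s)!}\,q(s)=0,
\qquad r<t\leq N\wedge\ell .
\end{equation}
\end{lem}

For $\ell\geq N$ this is just \eqref{eq:Hahn} with $f=f_t$. The lemma is only needed to include
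the low degrees $n<N-r$.

\begin{proof}
Suppose $\ell<N$ and take $\be=\ell-N$. The weight in \eqref{eq:Hahn} is then non-zero at
exactly the points $\ell<s\leq N$. Choosing $f$ of degree $N-\ell-1<N-r$ vanishing at all but one
of these points, we find that $q$ vanishes at the remaining one.

For \eqref{eq:Hahnsum} take $f=f_t$ in \eqref{eq:Hahn}, use \eqref{eq:ft}, and cancel the common
factor $(\be+1)_{N-t}$. This leaves
\[
\sum_{s=1}^t\frac{(\ga+1)_{s-1}}{(s-1)!}\,\frac{(\be+1+N-t)_{t-s}}{(t-s)!}\,q_\be(s)=0
\]
as an identity of polynomials in $\be$. Put $\be=\ell-N$ and multiply by $(\ell-t)!$.
\end{proof}


\section{The entries of the matrix valued Hermite type polynomials}\label{sec:main}

We first recall the weight of \cite[\S 3]{IKR} and remove the parameters $\al_k$ by conjugation.
Next we introduce the basis, and we use it to construct the orthogonal polynomials.

\subsection{The weight}\label{ssec:weight}

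Let $L(x)$ be the lower triangular matrix with $L(x)_{t,s}=H_{t-s}(x)/(t-s)!$ for $t\geq s$.
Take $S^\al=\diag(\al_1,\cdots,\al_N)$ with non-zero real entries and
$\De^{(\nu)}=\diag(\de^{(\nu)}_1,\cdots,\de^{(\nu)}_N)$ with positive entries.
The matrix valued Hermite type polynomials $P^{(\al,\nu)}_n$ are the monic orthogonal polynomials for
\[
W^{(\al,\nu)}(x)=e^{-x^2}L^\al(x)\,\De^{(\nu)}L^\al(x)^\ast,\qquad L^\al(x)=S^\al L(x)(S^\al)^{-1}.
\]
In \cite{IKR} it is assumed that there are $c^{(\nu)},d^{(\nu)}>0$ such that, with
$\ga^{(\nu)}=c^{(\nu)}/d^{(\nu)}$,
\begin{align}
\frac{\al_{k+1}^2}{\al_k^2}&=\frac{k(N-k)}{2(k+\ga^{(\nu)})}\,\frac{\de^{(\nu)}_{k+1}}{\de^{(\nu)}_k},
&&1\leq k<N,\label{eq:cond1}\\
\de^{(\nu+1)}_k&=d^{(\nu)}(k+\ga^{(\nu)})\,\de^{(\nu)}_k, &&1\leq k\leq N,\label{eq:cond2}
\end{align}
and that the same holds for $\nu+1,\nu+2,\cdots$. We only assume \eqref{eq:cond1}, for one
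value of $\nu$ and with $\ga=\ga^{(\nu)}>-1$.

Put $w_s=\de^{(\nu)}_s/\al_s^2$, and let $P_n$ and $\langle\cdot,\cdot\rangle$ be the monic
orthogonal polynomials and the inner product for
\begin{equation}\label{eq:W}
W(x)=e^{-x^2}L(x)\,\diag(w_1,\cdots,w_N)\,L(x)^\ast .
\end{equation}
Since $W^{(\al,\nu)}=S^\al WS^\al$, we have $P^{(\al,\nu)}_n=S^\al P_n(S^\al)^{-1}$.
Condition \eqref{eq:cond1} reads $w_{k+1}/w_k=2(k+\ga)/(k(N-k))$, so that
\begin{equation}\label{eq:ws}
w_s=\frac{w_1}{(N-1)!}\,2^{s-1}(N-s)!\,\frac{(\ga+1)_{s-1}}{(s-1)!}.
\end{equation}

\subsection{Hermite polynomials with a matrix argument}\label{ssec:basis}

Let $E$ be the matrix with entries $1$ at the positions $(j,j-1)$ and $0$ elsewhere.
As $E$ is nilpotent, it can be substituted in any power series, and \eqref{eq:Hermite} gives,
cf. \cite[Prop.~3.1]{IKR},
\begin{equation}\label{eq:L}
L(x)=e^{2xE-E^2},\qquad L(x)^{-1}=e^{2(ix)(iE)-(iE)^2}=\sum_{k\geq0}i^kH_k(ix)\frac{E^k}{k!}.
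\end{equation}
We write $x-E$ for $xI-E$, and we let $u_{m,t}(x)$ be the $t$-th row of $H_m(x-E)$. Then
$u_{m,t}(x)=2^mx^me_t+\text{l.o.t.}$, so the $u_{m,t}$ with $m<n$ and $1\leq t\leq N$ span the row
vector valued polynomials of degree less than $n$.

\begin{lem}\label{lem:key}
For $m\in\N$ and $1\leq s,t\leq N$ we have
\[
\bigl(u_{m,t}(x)L(x)\bigr)_s=\begin{cases}H_{m+t-s}(x)/(t-s)!, & s\leq t,\\ 0, & s>t.\end{cases}
\]
\end{lem}

\begin{proof}
Put $z=E$ in \eqref{eq:shiftedgf} and take the $(t,s)$-entry.
\end{proof}

\subsection{The explicit expression}\label{ssec:explicit}

\begin{thm}[Ismail, Koelink and Rom\'an]\label{thm:main}
Assume \eqref{eq:cond1} with $\ga=\ga^{(\nu)}>-1$. For $n\in\N$ and $1\leq r,t\leq N$ we have
\begin{multline*}
\bigl(P^{(\al,\nu)}_n(x)\bigr)_{r,t}
=\frac{\al_r}{2^n\al_t\,(r-1)!}\,\frac{(1+\ga)_n}{(N-r+1+\ga)_n}
\sum_{s=t}^{N\wedge(n+r)}\frac{i^{s-t}(N-s+1)_{s-1}}{(s-t)!}\\
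\times\rFs{3}{2}{1-s,\ r-N,\ n+1+\ga}{1-N,\ 1+\ga}{1}H_{n+r-s}(x)\,H_{s-t}(ix).
\end{multline*}
\end{thm}

The ${}_3F_2$-series is the polynomial $q(s)$ of Lemma \ref{lem:Hahn}. Viewed as a function of $r$,
with $n+r$ fixed, it is the dual Hahn polynomial occurring in \cite{IKR}.

\begin{rmk}\label{rmk:product}
In \cite[Thm.~3.13]{IKR} the quotient $(1+\ga)_n/(N-r+1+\ga)_n$ appears as
\[
\prod_{k=0}^{n-1}\frac{1+\ga^{(\nu+k)}}{N-r+1+\ga^{(\nu+k)}}.
\]
The two agree under the assumptions of \cite{IKR}. For $N=1$ both equal $1$.
For $N\geq2$ we have $w_2/w_1=2(1+\ga^{(\nu)})/(N-1)$, and by \eqref{eq:cond2} the step
$\nu\mapsto\nu+1$ multiplies this ratio by $(2+\ga^{(\nu)})/(1+\ga^{(\nu)})$.
Hence $\ga^{(\nu+1)}=\ga^{(\nu)}+1$, and so $\ga^{(\nu+k)}=\ga+k$.
Thus Theorem \ref{thm:main} contains \cite[Thm.~3.13]{IKR} in full.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$ and $r$, take $\ell=n+r$ and $q$ as in Lemma \ref{lem:Hahn}, and put $M=N\wedge\ell$.
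Since $q$ has degree $N-r$, we can write $q=\sum_{t=r}^Na_tf_t$. Comparing leading terms gives
\begin{equation}\label{eq:ar}
a_r=\frac{(r-1)!}{(N-1)!}\,\frac{(n+1+\ga)_{N-r}}{(1+\ga)_{N-r}}
=\frac{(r-1)!}{(N-1)!}\,\frac{(N-r+1+\ga)_n}{(1+\ga)_n}>0.
\end{equation}
By Lemma \ref{lem:Hahn}, $q$ vanishes at $s=N,N-1,\cdots,M+1$. Evaluating at these points
in turn, using \eqref{eq:ft}, shows that $a_t=0$ for $t>M$. Define
\begin{equation}\label{eq:p}
p(x)=\sum_{t=r}^Ma_t\,u_{\ell-t,t}(x)=2^na_r\,x^ne_r+\text{l.o.t.}
\end{equation}
By Lemma \ref{lem:key} and \eqref{eq:ft} we have $(pL)_s=0$ for $s>M$, and
\begin{equation}\label{eq:pL}
\bigl(p(x)L(x)\bigr)_s=\sum_{t=r\vee s}^M\frac{a_t}{(t-s)!}\,H_{\ell-s}(x)
=\frac{q(s)}{(N-s)!}\,H_{\ell-s}(x),\qquad s\leq M.
\end{equation}

Now let $m<n$ and $1\leq t\leq N$. From \eqref{eq:W}, \eqref{eq:pL} and Lemma \ref{lem:key} we get
\begin{equation}\label{eq:pu}
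\langle p,u_{m,t}\rangle=\sum_{s=1}^{t\wedge M}\frac{w_s\,q(s)}{(N-s)!\,(t-s)!}
\int_\R H_{\ell-s}(x)H_{m+t-s}(x)e^{-x^2}\,dx .
\end{equation}
By \eqref{eq:Hermite} all integrals vanish unless $m+t=\ell$. In that case $r<t\leq M$, and
\eqref{eq:ws} and \eqref{eq:Hahnsum} give
\[
\langle p,u_{m,t}\rangle=\frac{\sqrt{\pi}\,2^{\ell-1}w_1}{(N-1)!}
\sum_{s=1}^t\frac{(\ga+1)_{s-1}}{(s-1)!}\,\frac{(\ell-s)!}{(t-s)!}\,q(s)=0 .
\]
So $p$ is orthogonal to all polynomials of lower degree, and $p/(2^na_r)$ is the $r$-th row of $P_n$.
Multiplying \eqref{eq:pL} from the right by $L(x)^{-1}$, as given in \eqref{eq:L}, we obtain
\[
\bigl(P_n(x)\bigr)_{r,t}=\frac{1}{2^na_r}\sum_{s=t}^M\frac{q(s)}{(N-s)!}\,H_{\ell-s}(x)\,
\frac{i^{s-t}H_{s-t}(ix)}{(s-t)!}.
\]
Insert \eqref{eq:ar}, use $(N-1)!/(N-s)!=(N-s+1)_{s-1}$, and multiply by $\al_r/\al_t$ to
pass to $P^{(\al,\nu)}_n$.
\end{proof}

\begin{rmk}
The polynomial $q$ need not be known in advance. Let $w_1,\cdots,w_N$ be arbitrary positive numbers
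and let $\ell\geq N$. By \eqref{eq:ft}, the vanishing of \eqref{eq:pu} for $m<n$ means that $q$ is
an orthogonal polynomial of degree $N-r$ for the masses $2^{-s}w_s(\ell-s)!/((N-s)!)^2$ at
$s=1,\cdots,N$. Condition \eqref{eq:cond1} turns these masses into a Hahn weight.
\end{rmk}


\section{An expansion of the matrix valued Hermite type polynomials}\label{sec:expansion}

Only the coefficient $a_r$ had to be evaluated in the proof of Theorem \ref{thm:main}.
The other coefficients in \eqref{eq:p} are products as well, and this gives a compact
expression for $P_n$. It can be compared with the expansion of the matrix valued Gegenbauer
polynomials in scalar ones, found by Koelink, Rom\'an and Zudilin \cite{KoelRZ} by a different method.

\begin{cor}\label{cor:expansion}
Let $F$ be the matrix with entries $t(N-t)/(n+\ga+N-t)$ at the positions $(t,t+1)$ and $0$ elsewhere.
The monic orthogonal polynomials for the weight \eqref{eq:W}, \eqref{eq:ws} are
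\[
P_n(x)=2^{-n}\sum_{j=0}^n\binom{n}{j}(-F)^j\,H_{n-j}(x-E).
\]
\end{cor}

Note that $F$ depends on $n$ and $\ga$ only through $n+\ga$. Since $H_m'=2mH_{m-1}$, it follows
that $\frac{d}{dx}P_n(x;\ga)=nP_{n-1}(x;\ga+1)$. So the lowering relation
of \cite[Prop.~3.10(ii)]{IKR}, which is an ingredient of the original proof, comes out as a consequence.

\begin{proof}
The Chu-Vandermonde sum ${}_2F_1(-k,b;c;1)=(c-b)_k/(c)_k$, see \cite[\S 1.5]{KoekLS}, with
$b=s-N$ and $c=1-N$ gives
\[
\frac{(1-s)_k}{(1-N)_k}=\sum_{h=0}^k\binom{k}{h}\frac{f_{N-h}(s)}{(1-N)_h},\qquad 0\leq k<N.
\]
Insert this in the series for $q$, write $K=N-r$, and apply the same summation to the sum over $k$.
We find for $0\leq h\leq K$
\[
a_{N-h}=\frac{1}{(1-N)_h}\sum_{k=h}^K\binom{k}{h}\frac{(-K)_k(n+1+\ga)_k}{k!\,(1+\ga)_k}
=\frac{(-K)_h\,(n+1+\ga)_h\,(-n)_{K-h}}{h!\,(1-N)_h\,(1+\ga)_K}.
\]
Dividing the case $h=K-j$ by the case $h=K$ yields
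\[
\frac{a_{r+j}}{a_r}=\binom{K}{j}\frac{(r)_j\,(-n)_j}{(n+\ga+K-j+1)_j}
=(-1)^j\binom{n}{j}\,(F^j)_{r,r+j}.
\]
Hence the $r$-th row of the stated sum is $p/(2^na_r)$, with $p$ as in \eqref{eq:p}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Bono}
I.~Bono Parisi,
\emph{Explicit construction of matrix-valued orthogonal polynomials of arbitrary size},
J. Spectr. Theory \textbf{16} (2026), 299--328, arXiv:2503.12529.

\bibitem{CafaI}
M.~Cafasso, M.D.~de la Iglesia,
\emph{Non-commutative Painlev\'e equations and Hermite-type matrix orthogonal polynomials},
Comm. Math. Phys. \textbf{326} (2014), 559--583, arXiv:1301.2116.

\bibitem{DamaPS}
D.~Damanik, A.~Pushnitski, B.~Simon,
\emph{The analytic theory of matrix orthogonal polynomials},
Surv. Approx. Theory \textbf{4} (2008), 1--85.

\bibitem{DeanER}
A.~Dea\~no, B.~Eijsvoogel, P.~Rom\'an,
\emph{Ladder relations for a class of matrix valued orthogonal polynomials},
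Stud. Appl. Math. \textbf{146} (2021), 463--497, arXiv:1907.07447.

\bibitem{DuraG}
A.J.~Dur\'an, F.A.~Gr\"unbaum,
\emph{Orthogonal matrix polynomials satisfying second-order differential equations},
Int. Math. Res. Not. \textbf{2004}, no.~10, 461--484.

\bibitem{GallR}
A.L.~Gallo, P.~Rom\'an,
\emph{Lie algebras of differential operators for matrix valued Laguerre type polynomials},
arXiv:2303.06805.

\bibitem{IKR}
M.E.H.~Ismail, E.~Koelink, P.~Rom\'an,
\emph{Matrix valued Hermite polynomials, Burchnall formulas and non-abelian Toda lattice},
Adv. in Appl. Math. \textbf{110} (2019), 235--269. Numbering as in arXiv:1811.07219.

\bibitem{KoekLS}
R.~Koekoek, P.A.~Lesky, R.F.~Swarttouw,
\emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues},
Springer, 2010.

\bibitem{KoeldlRR}
E.~Koelink, A.M.~de los R\'\i os, P.~Rom\'an,
\emph{Matrix-valued Gegenbauer-type polynomials},
Constr. Approx. \textbf{46} (2017), 459--487.

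\bibitem{KoelRZ}
E.~Koelink, P.~Rom\'an, W.~Zudilin,
\emph{An evolution of matrix-valued orthogonal polynomials},
Pacific J. Math. \textbf{338} (2025), no.~2, arXiv:2411.18362.

\bibitem{Rain}
E.D.~Rainville,
\emph{Special Functions},
Macmillan, 1960.

\end{thebibliography}

\end{document}
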